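# Robustness for free beyond the Gaussian approximation barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock and Preinerstorfer showed that a high-dimensional mean can be tested under adversarial contamination, with only $m>2$ moments, without losing power against the Gaussian max-test. They require $\log d=o(n^{(m-2)/(5m-2)})$. We give a soft-max test that achieves this for
$$\log d=o\big(n^{\min\{1/3,\;1-2/m\}}\big),$$
under the same contamination condition and for arbitrary correlations. We prove that no test has a larger range. For every $m$, this range goes beyond the barrier $n^{(m-2)/(3m-2)}$ at which uniform Gaussian approximation becomes impossible.

## 1. Results

### 1.1 Setting

Fix $\alpha\in(0,1)$ and $m>2$. Let $d\ge2$ and $L=\log(ed)$. For $b>1$, let $\mathcal P(b)$ be the set of laws on $\mathbb R^d$ whose coordinate means $\mu_j$ and standard deviations $\sigma_j$ satisfy
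$$\sigma_j\ge1,\qquad E|X_j-\mu_j|^m\le b^m .$$
After division by $b_1$, this is the class $\mathcal P(b_1,b_2,m)$ of [KP].

Let $X_1,\dots,X_n$ be i.i.d. with law $P\in\mathcal P(b)$. We observe arbitrary random vectors $\tilde X_1,\dots,\tilde X_n$ with $\tilde X_i\ne X_i$ for at most $\eta n$ indices, where $\eta\in[0,1/2)$ is known. We test $\mu=0$. In limits, $n\to\infty$, and $d,\eta$ may depend on $n$.

Write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. Let $R$ be the correlation matrix of $P$, let $Z\sim N(0,R)$, and put $a_j=\sqrt n\mu_j/\sigma_j$. Define $c$ by $(1-2\bar\Phi(c))^d=1-\alpha$. The benchmark is the power of the Gaussian max-test,
$$G(P)=\Pr(\|Z+a\|_\infty>c).$$

As in [KP, §4.2], robustness is *free* if a test has asymptotic size at most $\alpha$ and asymptotic power nowhere below $G$. For a possibly randomized test $\psi$, define
$$\operatorname{Reg}(\psi;b)=\sup_{\mu=0}(E\psi-\alpha)_++\sup_{\mu\neq0}(G(P)-E\psi)_+,\qquad \mathcal R_n(b)=\inf_\psi\operatorname{Reg}(\psi;b).$$
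The suprema run over $P\in\mathcal P(b)$ and all contaminations. The trivial test $\psi\equiv\alpha$ has regret $1-\alpha$.

### 1.2 Best previous results

The main theorem of Kock and Preinerstorfer [KP, Theorem 4.1] concerns a quantile-winsorized max-test $\psi^{\rm KP}$. It assumes
$$\sqrt{n\log d}\;\eta^{1-1/m}\to0 \tag{1}$$
and $\log d=o(n^{(m-2)/(5m-2)})$. It concludes that
$$\sup|E\psi^{\rm KP}-G(P)|\to0, \tag{2}$$
which implies vanishing regret. They also show, following Resende [R], that (1) is necessary in this range. The same dimension exponent appears in [KP25] and [R].

Later work treats Gaussian approximation over rectangles for centered data.

- Kock [K] proved that, for arbitrary correlations, no statistic admits a uniform Gaussian approximation unless $\log d=o(n^{(m-2)/(3m-2)})$. Winsorized means attain this range for $m\le4$. For $m>4$ they attain it up to a factor $(\log n)^{m/(3m-2)}$.
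- Suppose the data are uncontaminated and there is a *correlation gap*: $R_{jk}\le1-g$ for $j\ne k$, with $g>0$ fixed. Then self-normalized sums admit a Gaussian approximation for $\log d=o(n^{1/3})$ if $m\ge3$ (Su and Zhao [SZ]), and for $\log d=o(n^{1-2/m})$ if $m\le3$ (Chernozhukov and Chetverikov [CC]). Without a gap, these sums allow only polynomial dimension [SZ].

In the last two ranges, the moderate deviation theorem of [JSW] and Bonferroni's inequality also give size control for uncontaminated data with any correlation. This gives no comparison of power with $G$.

### 1.3 The test

Write $[x]_t=\max(-t,\min(x,t))$. For a tuning parameter $K\ge1$, put
$$\beta=K\sqrt L,\qquad q=1+\eta n,\qquad z=\beta^2q^2 .$$
Let $t_j$ be the largest solution $t>0$ of $\sum_i\min(\tilde X_{ij}^2/t^2,1)=z$, and set
$$T_j=\frac{\sum_i[\tilde X_{ij}]_{t_j}}{\big(\sum_i[\tilde X_{ij}]_{t_j}^2\big)^{1/2}}.$$
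Set $T_j=0$ if there is no solution. Equations of this type for a truncation level go back to Huber's Proposal 2 [H]; see also [WZZZ]. The test is
$$\psi_K=\mathbf 1\Big\{\sum_{j=1}^d\big(e^{\beta T_j}+e^{-\beta T_j}\big)>e^{\beta c}\Big\}.$$
It is invariant under rescaling of each coordinate, and it uses neither $b$ nor $R$.

### 1.4 New results

Put
$$r=\sqrt{nL}\,(\eta+1/n)^{1-1/m},\qquad \kappa=\sqrt{L^3/n},\qquad \delta=(Kr)^m+K^3\kappa .$$

**Theorem 1.** There is $C=C(\alpha,m,b)$ such that the following hold for all $n,d,\eta,K$, all $P\in\mathcal P(b)$ and all contaminations.

(a) $E\psi_K\ge G(P)-C(K^{-1}+\delta)$.

(b) If $\mu=0$, then $|E\psi_K-G(P)|\le C(K^{-1}+\delta)$. In particular, $E\psi_K\le\alpha+C(K^{-1}+\delta)$.

(c) If $R_{jk}\le1-g$ for all $j\ne k$ and some $g\in(0,1]$, then $|E\psi_K-G(P)|\le C_g(K^{-1}+\delta)$ for every $\mu$. Here $C_g$ also depends on $g$.

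The choice $K=\max\{1,\min(r^{-m/(m+1)},\kappa^{-1/4})\}$ makes these errors $O(r^{m/(m+1)}+\kappa^{1/4})$. The test depends on $m$ only through $K$. The choice $K=\log n$ works for every $m$ with $r\log n+\kappa\log^3n\to0$.

**Theorem 2.**

(a) If $\limsup_n(r+\kappa)>0$, then $\lim_{b\to\infty}\limsup_n\mathcal R_n(b)=1-\alpha$.

(b) If $r+\kappa\to\infty$, then $\mathcal R_n(b)\to1-\alpha$ for every $b>1$.

Condition (i) below is equivalent to $r+\kappa\to0$, so the two theorems give an exact characterization.

**Corollary 3.** The following are equivalent.

(i) Condition (1) holds and $\log d=o\big(n^{\min\{1/3,\,1-2/m\}}\big)$.

(ii) A single sequence of tests has vanishing regret for every $b>1$.

(iii) $\mathcal R_n(b)\to0$ for every $b>1$.

For arbitrary correlations, the exponents of $n$ allowed for $\log d$ compare as follows.

| $m$ | $5/2$ | $3$ | $4$ | $6$ |
|---|---|---|---|---|
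| [KP] | $1/21$ | $1/13$ | $1/9$ | $1/7$ |
| Gaussian approximation barrier [K] | $1/11$ | $1/7$ | $1/5$ | $1/4$ |
| Corollary 3 (optimal) | $1/5$ | $1/3$ | $1/3$ | $1/3$ |

Theorem 1 gives the two-sided conclusion (2) under the null, and under all alternatives with a correlation gap. For the remaining alternatives the power may exceed $G$. The next theorem shows that this is unavoidable.

**Theorem 4.** Let $\gamma=(m-2)/(3m-2)$ and $b>1$.

(a) If (1) holds and $\log d=o((n/\log n)^\gamma)$, then $\psi^{\rm KP}$ satisfies (2).

(b) If $\limsup_n n^{-\gamma}\log d>0$, then no sequence of tests satisfies (2), even with $\eta=0$.

The exponent $\gamma$ is Kock's, and Theorem 4 is the counterpart of his result for power functions. Part (a) is a modest extension of known arguments. The main contributions are Theorems 1 and 2, whose proofs use no high-dimensional central limit theorem.

The usual route to Gaussian approximation makes the soft maximum uniformly close to the maximum. In general this requires $\beta\gg L^{3/2}$. We use the soft maximum as the test statistic, with only $\beta\gg L^{1/2}$. It may then be much larger than the maximum, which can only increase power. Under the null, a first-moment bound shows that it rarely crosses $c$ unless the maximum does.

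## 2. Tools

The definition of $c$ gives $\alpha\le2d\bar\Phi(c)\le-\log(1-\alpha)$. By Mills' ratio, with constants depending only on $\alpha$,
$$c\asymp\sqrt L,\qquad d\asymp c\,e^{c^2/2},\qquad\text{and}\qquad c^2\sim2L\ \text{ as }d\to\infty. \tag{3}$$

We use two classical inequalities.

- **Šidák's inequality** [S]. For every $R$, $\Pr(\|Z\|_\infty>c)\le\alpha$.
- **Nazarov's inequality** [CCK17]. If $Y\in\mathbb R^p$ is Gaussian with unit variances and arbitrary mean, then $\max_kY_k$ has a density bounded by $\sqrt{2\log p}+2$.

Let $F(x)=\log\sum_ke^{x_k}$. The next lemma is Lindeberg's method applied to $F$, as in [Ch] and [CCK13]. It needs only marginal moments because the soft-max weights sum to one, a fact also exploited in [SZ].

**Lemma 5.** Let $\xi_1,\dots,\xi_n\in\mathbb R^p$ be i.i.d. and centered, with $\|\xi_1\|_\infty\le B$. Let $Y\sim N(0,\Sigma)$ and $u,v\in\mathbb R^p$. Put
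$$\Delta=\|u-v\|_\infty+\max_{k,l}|nE\xi_{1k}\xi_{1l}-\Sigma_{kl}|+n\max_kE|\xi_{1k}|^3 .$$
Then, for all real $t$ and a constant $C_B$ depending only on $B$,
$$\Pr(F(Y+v)>t+1)-C_B\Delta\le\Pr\Big(F\big(\textstyle\sum_i\xi_i+u\big)>t\Big)\le\Pr(F(Y+v)>t-1)+C_B\Delta .$$

*Proof.* Let $h$ be a translate of a fixed smooth function that increases from $0$ to $1$ on an interval of length one. Put $f=h\circ F$. It suffices to prove $|Ef(\sum_i\xi_i+u)-Ef(Y+v)|\le C_B\Delta$.

Let $\pi_k(x)=e^{x_k-F(x)}$. The first three derivatives of $s\mapsto F(x+sw)$ are the mean, variance and third central moment of the numbers $w_k$ under the weights $\pi_k(x+sw)$. Hence
$$\Big|\frac{d^3}{ds^3}f(x+sw)\Big|\le C\sum_k\pi_k(x+sw)|w_k|^3 .$$
For $0\le s\le1$, Jensen's inequality gives
$$\pi_k(x+sw)=\frac{\pi_k(x)e^{sw_k}}{\sum_l\pi_l(x)e^{sw_l}}\le\pi_k(x)\sum_l\pi_l(x)e^{|w_k|+|w_l|}.$$
So, for fixed $x$ and random $w$, the remainder in the second-order Taylor expansion of $f(x+w)$ has expected absolute value at most $C\max_{k,l}E[|w_k|^3e^{|w_k|+|w_l|}]$.

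This is at most $C_B\max_kE|\xi_{1k}|^3$ when $w=\xi_1$. The same bound holds when $w$ is centered Gaussian with the covariance of $\xi_1$, by Hölder's inequality and $(E\xi_{1k}^2)^{3/2}\le E|\xi_{1k}|^3$. Replacing the $\xi_i$ one at a time by independent Gaussian vectors of this kind therefore costs at most $C_B\Delta$.

Finally, $\sum_k|\partial_kf|\le C$ and $\sum_{k,l}|\partial_{kl}f|\le C$. By the first bound, changing $u$ to $v$ costs at most $C\Delta$. By the second bound and Gaussian interpolation, so does changing the covariance to $\Sigma$. ∎

The next lemma is needed only for Theorem 1(c). It uses the formula for the density of a Gaussian maximum from [CCK15]. A related bound on the number of nearly maximal coordinates is proved by another method in [SZ].

**Lemma 6.** Suppose $R_{jk}\le1-g$ for $j\ne k$, with $g\in(0,1]$. There is $C_g$ such that, for all $u\in\mathbb R^d$ and $\theta\ge C_g\sqrt L$,
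$$E\Big[\mathbf 1\{Z_k\le u_k\ \forall k\}\sum_je^{\theta(Z_j-u_j)}\Big]\le C_g\sqrt L/\theta .$$

*Proof.* The variables $Z_k-R_{jk}Z_j$ are jointly independent of $Z_j$. Put
$$p_j(s)=\Pr(Z_k-R_{jk}Z_j\le u_k-R_{jk}u_j+s\ \ \forall k\ne j).$$
Condition on $Z_j=u_j-s$ and use $R_{jk}\le1$. The expectation is then at most
$$\sum_j\int_0^\infty e^{-\theta s}\phi(u_j-s)p_j(s)\,ds. \tag{4}$$

The variables $Z_j-u_j$ have no ties almost surely. Conditioning on $Z_j=u_j+t$ and using $1-R_{jk}\ge g$ shows that their maximum has density at least $\sum_j\phi(u_j+t)p_j(gt)$ at $t\ge0$. Nazarov's inequality therefore gives
$$\sum_j\phi(u_j+s/g)p_j(s)\le C\sqrt L\qquad\text{for almost every }s\ge0 .$$

Let $v=g^2\theta/9$. If $0\le s\le v$ and $u_j\le2v$, then
$$\log\frac{\phi(u_j-s)}{\phi(u_j+s/g)}=u_js\Big(1+\frac1g\Big)+\frac{s^2}2\Big(\frac1{g^2}-1\Big)\le\frac{9sv}{2g^2}=\frac{\theta s}2 .$$
These pairs $(j,s)$ contribute at most $C\sqrt L/\theta$ to (4). For all other pairs, $s>v$ or $u_j-s>v$. They contribute at most $de^{-\theta v}+de^{-v^2/2}$, which is at most $\sqrt L/\theta$ if $C_g$ is large enough. ∎

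## 3. Proof of Theorem 1

Constants depend only on $\alpha,m,b$, and in part (c) also on $g$. We may assume that $K$ exceeds a large constant and that $\delta$ is below a small one, since otherwise the claims are trivial. In particular, $\beta\ge2$ and $\beta>4c$.

The test and $G$ are scale invariant, so we rescale each coordinate to have $EX_{1j}^2=\sigma_j^2+\mu_j^2=1$. Then $E|X_{1j}|^m\le(b+1)^m$.

Put $\tau=\sqrt n/(\beta q)$, so that $z=n/\tau^2$. Direct substitution gives
$$n\tau^{-m}/q=\beta\sqrt n\,\tau^{1-m}=q\beta^2\tau^{2-m}=(Kr)^m\le\delta,\qquad \beta^3/\sqrt n\le\delta. \tag{5}$$
It follows that $\beta\le\sqrt n$, $\beta^4/n\le\delta$ and $\tau^{2-m}\le\delta$.

### Step 1. The truncation levels

Let $H_j(t)=\sum_i\min(X_{ij}^2/t^2,1)$, a sum of independent variables with values in $[0,1]$. We have
$$EH_j(2\tau)\le z/4,\qquad EH_j(\tau/2)\ge4z(1-C\tau^{2-m})\ge3z .$$
Let $\mathcal E$ be the event that $H_j(2\tau)<z/2$ and $H_j(\tau/2)>3z/2$ for all $j$. Chernoff's bounds and $z\ge K^2L$ give
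$$\Pr(\mathcal E^c)\le2de^{-z/12}\le C/K .$$

Contamination changes $H_j(t)$ by at most $\eta n\le z/4$. The contaminated function is continuous and nonincreasing in $t$. Hence on $\mathcal E$ every $t_j$ exists and lies in $[\tau/2,2\tau]$.

### Step 2. Reduction to sums of i.i.d. vectors

Define
$$U_{ij}=\frac\beta{\sqrt n}[X_{ij}]_\tau,\qquad \tilde U_{ij}=\frac\beta{\sqrt n}[\tilde X_{ij}]_{t_j},\qquad J_{ij}=\frac1q\mathbf 1\{|X_{ij}|>\tau/2\}.$$
Then $|U_{ij}|\le1/q\le1$. For the rest of this step we work on $\mathcal E$, where $|\tilde U_{ij}|\le2/q$.

We have $\tilde U_{ij}=U_{ij}$ unless $J_{ij}>0$ or row $i$ is contaminated. Fewer than $q$ rows are contaminated, so
$$\sum_i|\tilde U_{ij}-U_{ij}|\le3+3\sum_iJ_{ij},\qquad \sum_i|\tilde U_{ij}^2-U_{ij}^2|\le4+4\sum_iJ_{ij}. \tag{6}$$

Let $V_j=\beta^{-2}\sum_i\tilde U_{ij}^2$. The equation defining $t_j$ gives $V_j=t_j^2/\tau^2\in[1/4,4]$. For $\varepsilon=\pm1$ put
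$$D_{j\varepsilon}=\varepsilon\sum_i\tilde U_{ij}-\beta c\sqrt{V_j},\qquad\text{so that}\qquad\beta(\varepsilon T_j-c)=D_{j\varepsilon}/\sqrt{V_j}.$$
Then
$$\sum_{j,\varepsilon}e^{2D_{j\varepsilon}}>1\quad\Longrightarrow\quad\psi_K=1\quad\Longrightarrow\quad\sum_{j,\varepsilon}e^{D_{j\varepsilon}/2}>1. \tag{7}$$
Indeed, all three statements hold if some $D_{j\varepsilon}$ is positive. Otherwise $2D_{j\varepsilon}\le D_{j\varepsilon}/\sqrt{V_j}\le D_{j\varepsilon}/2$ for all $j,\varepsilon$.

By concavity, for $v\in[1/4,4]$,
$$\min_{\lambda\in\{1/3,2/3\}}\{1+\lambda(v-1)\}\le\sqrt v\le1+\tfrac12(v-1). \tag{8}$$
For $\lambda\in\{1/3,1/2,2/3\}$, define the following sums of i.i.d. functions of the clean data:
$$S^\pm_{j\varepsilon\lambda}=\sum_i\Big\{\varepsilon U_{ij}-\frac{\lambda c}\beta\Big(U_{ij}^2-\frac{\beta^2}n\Big)\pm7J_{ij}\Big\}.$$
Since $\lambda c/\beta\le1$, (6) and (8) yield
$$S^-_{j\varepsilon,1/2}-\beta c-7\le D_{j\varepsilon}\le\max_{\lambda\in\{1/3,2/3\}}S^+_{j\varepsilon\lambda}-\beta c+7. \tag{9}$$
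This reduction does not require $V_j$ to be uniformly close to $1$.

### Step 3. Moments

We drop the index $i$. Uniformly in $j,k$,
$$\begin{gathered} nEJ_j=O(\delta),\qquad nE|U_j|^3=O(\delta),\\ nEU_j=\beta\sqrt n\mu_j+O(\delta),\qquad nEU_jU_k=\beta^2EX_jX_k+O(\delta).\end{gathered} \tag{10}$$
Each bound follows from (5), as follows.

- The first is Markov's inequality.
- For the second, $nE|U_j|^3\le C\beta^3/\sqrt n$ if $m\ge3$. If $m<3$, then $nE|U_j|^3\le nE|U_j|^m\le C\beta^mn^{1-m/2}\le C(Kr)^m$.
- The third uses $|x-[x]_\tau|\le\tau^{1-m}|x|^m$.
- The fourth uses $|xy-[x]_\tau[y]_\tau|\le\tau^{2-m}(|x|^m+|y|^m)$.

### Step 4. Large signals

Suppose $|a_j|>\beta$ for some $j$. Then $n\mu_j^2=na_j^2/(n+a_j^2)\ge\beta^2/2$. Let
$$A=\Big|\sum_iU_{ij}-\beta\sqrt n\mu_j\Big|+3+3\sum_iJ_{ij}.$$
Since $\operatorname{Var}(\sum_iU_{ij})\le\beta^2$, (10) gives $EA\le C\beta$.

On $\mathcal E\cap\{A\le\beta^2/5\}$, (6) gives $|\sum_i\tilde U_{ij}|\ge\beta^2/2$. Hence $|T_j|\ge\beta/4>c$ and the test rejects. By Markov's inequality, $E\psi_K\ge1-C/K$. Also $G(P)\ge\Pr(|Z_j|\le\beta/2)\ge1-C/K$. This proves the theorem in this case.

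### Step 5. Gaussian comparison for the remaining signals

Now suppose $\|a\|_\infty\le\beta$. Then $1-\sigma_j\le\mu_j^2\le\beta^2/n$. As $\beta^4/n\le\delta$, (10) gives
$$nEU_j=\beta a_j+O(\delta),\qquad nEU_jU_k=\beta^2R_{jk}+O(\delta). \tag{11}$$

Up to an additive constant, a summand of $S^\pm_{j\varepsilon\lambda}$ equals $\varepsilon U_j+Q_j$, where $|Q_j|\le U_j^2+7J_j\le8$. By (10),
$$nE|U_kQ_j|+nEQ_j^2+nE|\varepsilon U_j+Q_j|^3=O(\delta).$$
Moreover $|E(\varepsilon U_j+Q_j)|\le C\beta^2/n$, so $n$ times a product of two such means is $O(\delta)$. Together with (10) and (11), this shows
$$ES^\pm_{j\varepsilon\lambda}=\varepsilon\beta a_j+O(\delta),\qquad \operatorname{Cov}(S^\pm_{j\varepsilon\lambda},S^\pm_{k\varepsilon'\lambda'})=\varepsilon\varepsilon'\beta^2R_{jk}+O(\delta).$$
The centered summands are bounded by $18$ and have third absolute moments $O(\delta/n)$.

Write $\Lambda_\theta=\log\sum_{j,\varepsilon}e^{\theta(\varepsilon(Z_j+a_j)-c)}$. We apply Lemma 5 twice, each time with $\Delta=O(\delta)$.

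First take the $2d$ coordinates $2(S^-_{j\varepsilon,1/2}-\beta c)$. By (7) and (9), on $\mathcal E$ the test rejects if $F$ of this vector exceeds $14$. The Gaussian counterpart of this value of $F$ is $\Lambda_{2\beta}$.

Next take the $4d$ coordinates $\frac12(S^+_{j\varepsilon\lambda}-\beta c)$ with $\lambda\in\{1/3,2/3\}$. On $\mathcal E$, rejection implies that $F$ of this vector exceeds $-7/2$. Each Gaussian coordinate now occurs twice, so the counterpart is $\Lambda_{\beta/2}+\log2$.

We obtain
$$\Pr(\Lambda_{2\beta}>15)-C(K^{-1}+\delta)\le E\psi_K\le\Pr(\Lambda_{\beta/2}>-6)+C(K^{-1}+\delta). \tag{12}$$

### Step 6. Conclusion

We have $\Lambda_{2\beta}\ge2\beta(\|Z+a\|_\infty-c)$. Nazarov's inequality for the $2d$ variables $\pm(Z_j+a_j)$ gives
$$\Pr(\Lambda_{2\beta}>15)\ge\Pr(\|Z+a\|_\infty>c+8/\beta)\ge G(P)-C/K .$$
With (12), this proves (a).

For the upper bounds put $\theta=\beta/2$. By Markov's inequality,
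$$\Pr(\Lambda_\theta>-6)\le G(P)+e^6E\big[e^{\Lambda_\theta}\mathbf 1\{\|Z+a\|_\infty\le c\}\big]. \tag{13}$$
If $a=0$, then for every $R$ the last expectation is at most
$$2d\int_0^\infty e^{-\theta s}\phi(c-s)\,ds\le\frac{2d\phi(c)}{\theta-c}\le\frac CK,$$
by (3). Together with Šidák's inequality, this proves (b).

For (c), split the expectation in (13) according to the sign $\varepsilon$. In each part, keep only the constraints $\varepsilon(Z_k+a_k)\le c$ of that sign. Lemma 6, applied to $\varepsilon Z$ with $u_k=c-\varepsilon a_k$, bounds each part by $C_g/K$. ∎

## 4. Proof of Theorem 2

Let $\mathbb Q_0$ be the law of the observed sample under some null law and contamination. Let $\mathbb Q_1$ be the law of a clean sample when $P$ is drawn from a prior $\Pi$ on $\mathcal P(b)$. The definition of regret gives
$$\mathcal R_n(b)\ge E_\Pi G(P)-\alpha-\mathrm{TV}(\mathbb Q_0,\mathbb Q_1)-\Pi(\mu=0). \tag{14}$$

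### 4.1 Rare shifts

This is a variant of the construction in [R] and [KP]. Fix $\zeta\in(0,1/2)$, and put $p=\zeta(\eta+1/n)$ and $h=(b-1)p^{-1/m}/2$. Let $V$ be uniform on $\{\pm1\}^d$, and let $B\sim\mathrm{Bernoulli}(p)$ be independent of $V$. With $\mathbf 1$ the vector of ones, set
$$P_0=\text{law of }V+h(p-B)\mathbf 1,\qquad P_1=\text{law of }V+hp\mathbf 1 .$$
Both belong to $\mathcal P(b)$ by Minkowski's inequality, and $P_0$ has mean zero.

Under $P_0$, the adversary adds $h\mathbf 1$ to every row with $B_i=1$, provided there are at most $\eta n$ such rows. By coupling and Markov's inequality,
$$\mathrm{TV}(\mathbb Q_0,P_1^{\otimes n})\le\frac{np}{\lfloor\eta n\rfloor+1}\le2\zeta .$$

Under $P_1$ we have $R=I$, and all $a_j$ equal a number $a_*$ with $a_*\sqrt L=\frac12\zeta^{1-1/m}(b-1)r$. We claim that $G(P_1)\to1$ along any sequence with $a_*\sqrt L\to\infty$. This is clear if $d$ is bounded. If $d\to\infty$, then (3) gives
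$$d\bar\Phi(c-a_*)\ge d\bar\Phi(c)\,e^{c\min(a_*,c)/2}\to\infty,$$
and $1-G(P_1)\le\exp(-d\bar\Phi(c-a_*))$. The general case follows by passing to subsequences.

By (14), for each $\zeta$ there is therefore $M=M(\zeta,\alpha,m)$ such that
$$(b-1)r\ge M\quad\Longrightarrow\quad\mathcal R_n(b)\ge1-\alpha-3\zeta. \tag{15}$$

### 4.2 Skewness

Consider a subsequence along which $r$ is bounded and $\kappa\to\kappa_\infty\in(0,\infty]$. Then $L\to\infty$ and $L=o(n)$. We use a sparse mixture, in the spirit of [DJ] and [CW]. Skewness will make it nearly undetectable, although its Gaussian counterpart is detectable. No contamination is used.

**The construction.** Fix $p\in(1/2,1)$. Write $\sigma(u)=\sqrt{u(1-u)}$ and $\sigma=\sigma(p)$. Let $\mathrm{kl}(y,u)$ be the Kullback–Leibler divergence of $\mathrm{Bernoulli}(y)$ from $\mathrm{Bernoulli}(u)$. For large $n$, define $x>0$, $y$ and $p_1$ by
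$$n\,\mathrm{kl}(p+x,p)=c^2/2,\qquad y=p+x,\qquad p_1=p+2x/3 .$$
Then $x\sim\sigma c/\sqrt n\to0$.

Take independent coordinates $X_j=(B_j-p)/\sigma(p_1)$. Under the null, every $B_j$ is $\mathrm{Bernoulli}(p)$. Under $\Pi$, each coordinate independently has its parameter changed to $p_1$ with a probability $\pi$ chosen below.

All variances are at least $1$. The centered $L^m$ norms converge to $b(p)=\|B-p\|_m/\sigma$, where $B\sim\mathrm{Bernoulli}(p)$. So these laws eventually lie in $\mathcal P(b)$ if $b>b(p)$. Note that $b(p)\to1$ as $p\downarrow1/2$.

A changed coordinate has signal $a_*=2\sqrt n\,x/(3\sigma(p_1))$. Put $w=\sqrt{2n\,\mathrm{kl}(y,p_1)}$. The identity
$$\mathrm{kl}(u+v,u)=v^2\int_0^1(1-t)\,\sigma(u+tv)^{-2}\,dt$$
gives $\sqrt{2\,\mathrm{kl}(u+v,u)}=v/\sigma(u+v/3)+O(v^3)$ for $u$ near $p$ and small $v>0$. With $s=(2p-1)/(2\sigma^2)$, it follows that
$$(c,\;a_*,\;w)=\frac{\sqrt n\,x}\sigma\Big\{\Big(1+\frac{sx}3,\ \ \frac23+\frac{4sx}9,\ \ \frac13+\frac{7sx}{27}\Big)+O(x^2)\Big\}.$$
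Hence $w\sim c-a_*\sim c/3$ and $w-(c-a_*)\sim\frac{10}{27}sxc$. Therefore
$$\Gamma:=\frac{w^2-(c-a_*)^2}2\sim\frac5{81}\,\frac{2p-1}{\sigma}\,\frac{c^3}{\sqrt n}. \tag{16}$$
Choose $\pi$ by $d\pi=c\,e^{w^2/2-\Gamma/2}$. By (3) and $w\sim c/3$, we have $d\pi^2\to0$. Also $d\pi\to\infty$, so $\Pi(\mu=0)\to0$.

**The benchmark.** By Mills' ratio, eventually $\bar\Phi(c-a_*)\ge c^{-1}e^{-(c-a_*)^2/2}$. Thus
$$E_\Pi(1-G(P))\le\big(1-\pi\bar\Phi(c-a_*)\big)^d\le\exp(-e^{\Gamma/2}). \tag{17}$$

**The total variation distance.** The number $N$ of successes in a column is sufficient for that column. Let $Q_u=\mathrm{Bin}(n,u)$ and $\ell=dQ_{p_1}/dQ_p$. We have
$$\frac{dQ_u}{dQ_y}(N)=\exp\{-n\,\mathrm{kl}(y,u)-\theta_u(N-ny)\},\qquad\theta_u=\log\frac{y(1-u)}{u(1-y)}.$$
Both $\theta_{p_1}$ and $\theta_p-2\theta_{p_1}$ are asymptotic to $c/(3\sigma\sqrt n)$. By Stirling's formula, every atom of $Q_y$ is eventually at most $1/(\sigma\sqrt n)$. Changing measure to $Q_y$ and summing geometric series gives, for large $n$,
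$$Q_{p_1}(N>ny)\le\frac4c\,e^{-w^2/2},\qquad E_{Q_p}\big[\ell^2\mathbf 1\{N\le ny\}\big]\le\frac4c\,e^{c^2/2-w^2}.$$

The squared Hellinger distance for one column is $H^2=E_{Q_p}(\sqrt{1+\pi(\ell-1)}-1)^2$. Use $(\sqrt{1+t}-1)^2\le\min(|t|,t^2)$, and note that $\ell>1$ on $\{N>ny\}$. With (3), this gives
$$dH^2\le d\pi\,Q_{p_1}(N>ny)+d\pi^2\big(1+E_{Q_p}[\ell^2\mathbf 1\{N\le ny\}]\big)\le C_\alpha e^{-\Gamma/2}+o(1).$$
The columns are independent under both $\mathbb Q_0$ and $\mathbb Q_1$, so $\mathrm{TV}(\mathbb Q_0,\mathbb Q_1)\le\sqrt{dH^2}$. By (14) and (17), for $b>b(p)$,
$$\mathcal R_n(b)\ge1-\alpha-\exp(-e^{\Gamma/2})-C_\alpha e^{-\Gamma/4}-o(1), \tag{18}$$
where $C_\alpha$ does not depend on $p$.

### 4.3 Completion

Recall that $\mathcal R_n(b)\le1-\alpha$, and that $\mathcal R_n(b)$ is nondecreasing in $b$.

For (a), if $\limsup r>0$, apply (15) with large $b$ and then let $\zeta\to0$. Otherwise $r\to0$, and §4.2 applies along a subsequence. By (16), the limit of $\Gamma$ can be made arbitrarily large by taking $p$ close to $1$. Now use (18).

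For (b), every subsequence has a further subsequence along which either $r\to\infty$, or $r$ is bounded and $\kappa\to\infty$. In the first case use (15). In the second, choose $p>1/2$ with $b(p)<b$. Then $\Gamma\to\infty$, and (18) applies. ∎

## 5. Proof of Theorem 4

### Part (a)

Recall the test of [KP]. Let $\omega=\lambda_1\eta+\lambda_2\log(dn)/n$, with fixed $\lambda_1>1$ and $\lambda_2>0$. Winsorize column $j$ at its $\lceil\omega n\rceil$-th smallest and largest values. Let $S_j^\dagger$ be the resulting sum divided by $\sqrt n$. The test rejects if $\max_j|S_j^\dagger|/\tilde\sigma_j>c$, where $\tilde\sigma_j$ is the winsorized standard deviation defined in [KP].

We use three known results.

1. [KP25, Theorem 3.1]. If $\eta+\log(dn)/n$ is small enough, then with probability at least $1-24/n$,
$$\max_j|\tilde\sigma_j^2-\sigma_j^2|\le C\big\{\eta^{1-2/m}+(\log(dn)/n)^{\min(1-2/m,\,1/2)}\big\}.$$
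2. [CCKK26, Corollary 1]. Consider i.i.d. centered vectors in $\mathbb R^d$ with unit variances and coordinates bounded by $B$. Their normalized sum and the Gaussian vector with the same covariance have rectangle probabilities differing by at most $CB\sqrt{L^3\log(en)/n}$.
3. [CCKK22, Proposition 2.1]. If two centered Gaussian vectors have variances bounded below and covariance entries differing by at most $\Delta$, their rectangle probabilities differ by at most $CL\sqrt\Delta$.

All estimates below are uniform in $P$ and the contamination. The hypotheses imply $\bar r:=\sqrt{nL}\,\omega^{1-1/m}\to0$ and $\log(dn)=o(n^{1/3})$. Since $L\le Cn\omega$,
$$L^2\omega^{1-2/m}\le C\bar r^2,\qquad\omega^{-1/m}\sqrt{L^3/n}\le C\bar r. \tag{19}$$
Result 1 then gives $\max_j|\tilde\sigma_j/\sigma_j-1|=o_P(1/L)$.

Let $\tau=A\omega^{-1/m}$, and let $N_j$ count the indices $i$ with $|X_{ij}-\mu_j|>\tau$. Then $EN_j\le(b/A)^m\omega n$. Also
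$$y:=(\omega-\eta)n\ge\max\{(1-1/\lambda_1)\omega n,\ \lambda_2\log(dn)\}.$$
For a large constant $A$, Chernoff's bound gives $\Pr(N_j\ge y)\le(eEN_j/y)^y\le1/(dn)$.

So, with probability at least $1-1/n$, both winsorization points of every column $j$ lie in $[\mu_j-\tau,\mu_j+\tau]$. The winsorized observations then equal $\mu_j+[X_{ij}-\mu_j]_\tau$, except at no more than $3\omega n$ indices, where they differ from it by at most $2\tau$. Define
$$W_j(t)=n^{-1/2}\sum_i\big([X_{ij}-\mu_j]_t-E[X_{ij}-\mu_j]_t\big).$$
On the same event,
$$\|S^\dagger-\sqrt n\mu-W(\tau)\|_\infty\le6\sqrt n\,\omega\tau+\sqrt n\,b^m\tau^{1-m}=O(\bar r/\sqrt L).$$

The dimension condition and (19) allow us to choose $\tau_1\le\tau$ with
$$L^2\tau_1^{2-m}\to0,\qquad\tau_1^2L^3(\log n)/n\to0 .$$
Bernstein's maximal inequality and (19) give
$$E\|W(\tau)-W(\tau_1)\|_\infty\le C\Big(\sqrt{L\tau_1^{2-m}}+\tau L/\sqrt n\Big)=o(L^{-1/2}).$$
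The covariance entries of $W(\tau_1)$ and $X_1$ differ by $O(\tau_1^{2-m})$. By results 2 and 3, the vectors $(W_j(\tau_1)/\sigma_j)_j$ and $Z$ have rectangle probabilities differing by $o(1)$.

Outside an event of probability $o(1)$, the acceptance event lies between the two events
$$\Big\{\max_j|W_j(\tau_1)/\sigma_j+a_j|\le c\pm t_n\Big\}$$
for some deterministic $t_n=o(L^{-1/2})$. Nazarov's inequality now gives (2). ∎

### Part (b)

Take $\eta=0$, and pass to a subsequence along which $L/n^\gamma$ is bounded away from zero. By Šidák's inequality, (2) implies vanishing regret. By Theorem 2(b), we may therefore assume $L=O(n^{1/3})$.

Let $k=\lfloor\sqrt d\rfloor$, $l=\log k\sim L/2$ and $\zeta=1/100$. Let $Y_1,\dots,Y_k,Y_1',\dots,Y_k'$ be independent standard normals. Let $M$ be the median of $\max_sY_s$, and put $\nu=c-M\sim(2-\sqrt2)\sqrt l$.

Index $k^2$ of the coordinates by pairs $(s,t)$, and let the remaining coordinates copy the first. Set
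$$X_{st}=V_s+hB_t+\nu/\sqrt n,\qquad h=u\sqrt n\,l^{-3/2},$$
where the $V_s$ are uniform signs, $B_t\sim\mathrm{Bernoulli}(p_t)$, and all are independent.

Under $P_0$, every $p_t$ equals $p=\zeta^2l/n$. Under $P_{t}$, for $1\le t\le k$, the single parameter $p_t$ is changed to $p'=3\zeta l/n$. We have $h(p')^{1/m}\le Cu\,(n^{m-2}/l^{3m-2})^{1/(2m)}\le Cu$. Hence all these laws lie in $\mathcal P(b)$ for a small enough constant $u>0$.

**The samples are indistinguishable.** Even if all $V$'s and $B$'s are revealed, the likelihood ratio of $k^{-1}\sum_tP_t^{\otimes n}$ to $P_0^{\otimes n}$ is $k^{-1}\sum_t\ell(N_t)$. Here $N_t$ is the number of rows with $B_t=1$, and $\ell$ is the ratio of the $\mathrm{Bin}(n,p')$ and $\mathrm{Bin}(n,p)$ mass functions.

For $N\le4\zeta l$ we have $\ell(N)\le(3/\zeta)^{4\zeta l}\le\sqrt k$. Truncating at this level and bounding the variance gives
$$E_0\Big|k^{-1}\sum_t\ell(N_t)-1\Big|\le k^{-1/4}+2\Pr(\mathrm{Bin}(n,p')>4\zeta l)\to0 .$$
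Thus every sequence of tests satisfies
$$E_{P_0}\psi-k^{-1}\sum_{t=1}^kE_{P_t}\psi\to0. \tag{20}$$

**The benchmarks differ.** Under each law, $\sigma_{st}=1+O(l^{-2})$, and we can represent
$$\sigma_{st}(Z+a)_{st}=Y_s+\nu+A_t,\qquad A_t=h\sqrt{p_t(1-p_t)}\,Y_t'+\sqrt n\,hp_t .$$
We have $\max_t|A_t|=o_P(1)$ and $\min_sY_s+\nu=(2-2\sqrt2+o_P(1))\sqrt l$, while $c\sim2\sqrt l$. So the lower boundary $-c$ is crossed with probability $o(1)$. At the upper boundary, $c\sigma_{st}=c+o(l^{-1/2})$.

Under $P_0$, with probability tending to one,
$$\sqrt l\max_tA_t\le\sqrt2\,u\zeta+u\zeta^2\le2u\zeta .$$
Under $P_t$, we have $\sqrt l\,A_t=3u\zeta+o_P(1)$. By the classical Gumbel limit, $\sqrt l(\max_sY_s-M)$ converges in law to a variable $\xi$ with everywhere positive density. Therefore
$$\limsup G(P_0)\le\Pr(\xi>-2u\zeta)<\Pr(\xi>-3u\zeta)\le\liminf G(P_1).$$
Since $G(P_1)=\dots=G(P_k)$, this and (20) rule out (2). ∎

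## References

[CC] V. Chernozhukov and D. Chetverikov. High-dimensional moderate deviations and Gaussian bootstrap over rectangles. arXiv:2612.11551.

[CCK13] V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41 (2013).

[CCK15] V. Chernozhukov, D. Chetverikov and K. Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* 162 (2015).

[CCK17] V. Chernozhukov, D. Chetverikov and K. Kato. Detailed proof of Nazarov's inequality. arXiv:1711.10696.

[CCKK22] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50 (2022).

[CCKK26] V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

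[Ch] S. Chatterjee. A simple invariance theorem. arXiv:math/0508213.

[CW] T. T. Cai and Y. Wu. Optimal detection for sparse mixtures. arXiv:1211.2265.

[DJ] D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32 (2004).

[H] P. J. Huber. Robust estimation of a location parameter. *Ann. Math. Statist.* 35 (1964).

[JSW] B.-Y. Jing, Q.-M. Shao and Q. Wang. Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* 31 (2003).

[K] A. B. Kock. Preprint (2026) on a dimension barrier for Gaussian approximation, Theorems 3.1 and 4.1. Cited as reported in [SZ, §1.1] and [CC, §1.1].

[KP] A. B. Kock and D. Preinerstorfer. Robustness for free: asymptotic size and power of max-tests in high dimensions. arXiv:2601.14013, version of October 2026.

[KP25] A. B. Kock and D. Preinerstorfer. High-dimensional Gaussian and bootstrap approximations for robust means. arXiv:2504.08435.

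[R] L. Resende. Robust high-dimensional Gaussian and bootstrap approximations for trimmed sample means. arXiv:2410.22085.

[S] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62 (1967).

[SZ] Z.-Y. Su and Y.-K. Zhao. Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

[WZZZ] L. Wang, C. Zheng, W. Zhou and W.-X. Zhou. A new principle for tuning-free Huber regression. *Statist. Sinica* 31 (2021).
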